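\documentclass[11pt]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{case}{Case}
\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}

\begin{document}
\title{\Large\textbf{HYPERCUBES OF DIMENSION AT LEAST FOUR\\ HAVE SATURATION NUMBER $\Theta(\sqrt n)$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

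\begin{abstract}
The induced saturation number $\sat(n,\cP)$ of a poset $\cP$ is the least size of a family of subsets of $[n]$ that is maximal subject to containing no induced copy of $\cP$. For the diamond, which is the two-dimensional hypercube $Q_2$, this number is linear in $n$. For the hypercube $Q_d$ in general, the known bounds have been $2\sqrt n$ from below and $O(n^{d-1})$ from above. We prove that $\sat(n,Q_d)=\Theta(\sqrt n)$ for every $d\geq4$. The proof constructs a pair of set systems, one of small sets and one of large sets, to which only $O(\sqrt n)$ sets can be added without creating a copy of $Q_d$.
\end{abstract}

\section{Introduction}
An \textit{induced copy} of a poset $\cP$ in a family of sets is a subfamily which, ordered by inclusion, is isomorphic to $\cP$. A family of subsets of $[n]$ is \textit{$\cP$-saturated} if it is maximal among the families with no induced copy of $\cP$. The least size of such a family is the \textit{induced saturation number} $\sat(n,\cP)$.

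Poset saturation goes back to Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{G6}, and the induced version to Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{F7}. Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{KLMPP} showed that an unbounded saturation number is at least $\log_2 n$, and conjectured that it is at least $n+1$. Freschi, Piga, Sharifzadeh and Treglown \cite{FPST} raised the logarithm to $2\sqrt n$, while Bastide, Groenland, Ivan and Johnston \cite{BGIJ} proved a polynomial upper bound for every poset. Growth that is either bounded or linear has since been confirmed for the poset $\mathcal N$ \cite{IW}, and then for all posets with at most four points \cite{IJ4}.

The \textit{hypercube} $Q_d$ is the poset of all subsets of $[d]$. The first interesting case is the diamond $Q_2$. Its lower bound was of order $\sqrt n$ for several years, until Ivan and Jaffe proved that its saturation number is linear \cite{IJ}, and later that it equals $n+1$ \cite{IJexact}. Much less is known in higher dimensions. The results of \cite{F7,FPST} give $\sat(n,Q_d)\geq2\sqrt n$ for $n\geq12$, and the argument of \cite{BGIJ} gives $\sat(n,Q_d)=O(n^{d-1})$. For $d\geq4$ we are not aware even of a linear upper bound. We determine the order of growth in all of these dimensions.

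\begin{theorem}\label{main}
For every fixed $d\geq4$ we have $\sat(n,Q_d)=\Theta(\sqrt n)$.
\end{theorem}

So, for large $n$, a big cube can be saturated with far fewer sets than the diamond, and these cubes do not obey the conjecture of \cite{KLMPP}. Our method does not decide the case $d=3$, to which we return in Section 5.

The starting point is the main idea of \cite{IJ}. There, a small diamond-saturated family is shown to generate a pair of set systems, one of low sets and one of high sets, such that every set of intermediate size lies above a low set or below a high set. Such a pair turns out to need linearly many generators. We use this covering property in the opposite direction. We start from a covering pair of bounded size, supplied by a hypergraph that is not 2-colourable. We then attach to it low and high sets built from the rows and columns of a grid, which control all the remaining points. Rows and complements of columns form the standard example showing that the counting step of \cite{FPST} has the right order, and they are the source of the square root.

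Section 2 contains the results we quote and two building blocks. In Section 3 we assemble these into a pair of set systems and prove that it contains no $Q_d$, which is the main step. In Section 4 we count the sets that can still be added.

Throughout, $d\geq4$ is fixed, and implied constants depend only on $d$. We write $\cR_d$ for the subposet of $Q_d$ formed by the sets of size $1$, $2$, $d-2$ or $d-1$. A family $\cF$ \textit{blocks} a set $X$ if $\cF\cup\{X\}$ contains an induced copy of $Q_d$.

\section{Preliminary lemmas}
A poset has the \textit{unique cover twin property} if, whenever an element has exactly one cover, that cover also covers some other element. Our lower bound comes from the following two results.

\begin{lemma}[Theorem 8 in \cite{F7}]\label{uctp}
If $\cP$ has at least two elements and the unique cover twin property, then $\sat(n,\cP)\geq\log_2n$.
\end{lemma}

\begin{lemma}[Theorem 1.4 in \cite{FPST}]\label{root}
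For every poset $\cP$, either $\sat(n,\cP)$ is bounded, or $\sat(n,\cP)\geq\min\{2\sqrt n,n/2+1\}$ for all $n$.
\end{lemma}

We also need a special case of the theorem of Erd\H os and Hajnal on hypergraphs of large girth and large chromatic number.

\begin{lemma}[\cite{EH}]\label{girth}
For every $r\geq2$ there is a finite $r$-uniform hypergraph with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Any two edges share at most one vertex.
\item There are no distinct vertices $a,b,c$ such that $\{a,b\}$, $\{b,c\}$ and $\{c,a\}$ lie in three distinct edges.
\item Every set of vertices contains an edge or is disjoint from an edge.
\end{enumerate}
\end{lemma}

We now describe the building blocks, which live in a ground set $\Omega$. To show that $\cF$ blocks $X$, it is enough to find a $d$-element set $U$ and an inclusion-preserving map $g$ from the subsets of $U$ to $\cF\cup\{X\}$ such that $g(\sigma)\cap U=\sigma$ for all $\sigma$. Indeed, the last condition makes $g$ an isomorphism onto its image.

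For disjoint $W,T\subseteq\Omega$ with $|W|=d-2$, let
\[
\cA^-(W,T)=\{S\cup D: S\subseteq W,\ D\subseteq T,\ |D|\leq1\},\qquad
\cA^+(W)=\{\Omega\setminus S:S\subsetneq W\}.
\]

\begin{lemma}\label{short}
The family $\cA^-(W,T)\cup\cA^+(W)$ blocks every $X$ with $X\cap W=\emptyset$ and $|X\cap T|\geq2$.
\end{lemma}
\begin{proof}
Take distinct $t,t'\in X\cap T$, and let $U=W\cup\{t,t'\}$. Put $g(\sigma)=\sigma$ if $\{t,t'\}\not\subseteq\sigma$, put $g(\{t,t'\})=X$, and put $g(\sigma)=\Omega\setminus(W\setminus\sigma)$ otherwise. Then $g(\sigma)\cap U=\sigma$ for all $\sigma$, and $g$ preserves inclusion because $X\cap W=\emptyset$.
\end{proof}

The second building block uses three disjoint parts $V$, $M$ and $E$ of the ground set, whose union we call $N$.
\begin{itemize}
\item $V=[q]\times[q]$ is a grid, with $q\geq2$. Its rows and columns are called \textit{lines}. A \textit{direction} is either the set of all rows or the set of all columns.
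\item $M$ has at least $2q$ points. Each line $L$ has its own \textit{marker} $m_L\in M$, and we write $\widehat L=L\cup\{m_L\}$. There may be points of $M$ that mark no line.
\item $E=\mathbb Z_4$. For $\eps\in E$, let $\cL_\eps$ be the set of rows if $\eps$ is even, and the set of columns if $\eps$ is odd.
\end{itemize}

Let $W=\{w_1,\dots,w_{d-1}\}$ be disjoint from $N$, let $\eps\in E$, and let $\cD$ be a direction. Define $\cB^-(W)=\{S\subseteq W:|S|\leq1\}$. Define $\cB^+(W,\eps,\cD)$ to be the family of all sets
\[
B(S,D)=\Omega\setminus\big((W\setminus S)\cup D\big),
\]
where $\emptyset\neq S\subseteq W$ and one of the following holds:
\begin{enumerate}[label=(B\arabic*),nosep]
\item $D=\{\eps\}\cup\widehat L$ for some $L\in\cD$;
\item $w_1\notin S$, and $D=\{\eps,m_L\}$ for some $L\in\cD$;
\item $S=\{w_1\}$ and $D=\{\eps+2\}$;
\item $S\supsetneq\{w_1\}$ and $D=\emptyset$.
\end{enumerate}

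\begin{lemma}\label{long}
The family $\cB^-(W)\cup\cB^+(W,\eps,\cD)$ blocks every set $X$ that is disjoint from $W\cup\{\eps\}$ and satisfies both of the following conditions.
\begin{enumerate}[label=(\roman*),nosep]
\item Some line $L\in\cD$ meets $X$, but $m_L\notin X$.
\item Either $\eps+2\notin X$, or $X\cap\widehat{L'}=\emptyset$ for some $L'\in\cD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $v\in X\cap L$, and let $U=W\cup\{v\}$. By (ii) we may choose a set $D^*$ disjoint from $X$ which is either $\{\eps+2\}$ or of the form $\{\eps\}\cup\widehat{L'}$. For $S\subseteq W$ put
\[
g(S)=\begin{cases}S&\text{if }|S|\leq1,\\ B(S,\{\eps\}\cup\widehat L)&\text{if }|S|\geq2,\end{cases}
\qquad
g(S\cup\{v\})=\begin{cases}X&\text{if }S=\emptyset,\\ B(S,D^*)&\text{if }S=\{w_1\},\\ B(S,\{\eps,m_L\})&\text{if }S\neq\emptyset,\ w_1\notin S,\\ B(S,\emptyset)&\text{if }S\supsetneq\{w_1\}.\end{cases}
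\]
Since $v\in L$ and $v\notin D^*$, we have $g(\sigma)\cap U=\sigma$ for all $\sigma$.

Let $\sigma\subsetneq\sigma'$. If $\sigma\subseteq W$ and $|\sigma|\leq1$, then $g(\sigma)=\sigma\subseteq g(\sigma')$. If $\sigma=\{v\}$, then $X\subseteq g(\sigma')$, because $X$ avoids $W$, $D^*$, $\eps$ and $m_L$. In all other cases $g(\sigma)=B(S,D)$ and $g(\sigma')=B(S',D')$ with $S\subseteq S'$ and $D\supseteq D'$. Hence $g$ preserves inclusion.
\end{proof}

\section{Constructing a pair of set systems}
The ground set is a disjoint union $\Omega=N\cup K\cup Z$, where the sizes of $K$ and $Z$ depend only on $d$. The sets $K$ and $Z$ are made of \textit{blocks}. Each block is either \textit{lower} or \textit{upper}. It is also either \textit{short}, with $d-2$ points and a set called its \textit{target}, or \textit{long}, with $d-1$ numbered points and a \textit{label} from $E$.

The set $K$ is a disjoint union $J_1\cup J_2\cup I_1\cup I_2$. Each of these four parts is a disjoint union of six blocks: a short block with target $E$, a short block with target $M$, and one long block for each of the four labels. We call these the \textit{inner} blocks. Those in $J_1\cup J_2$ are lower, and those in $I_1\cup I_2$ are upper.

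Fix a hypergraph as in Lemma~\ref{girth} with $r=2(d-2)$. For each
\[
\theta=(y_1,y_2,x_1,x_2)\in J_1\times J_2\times I_1\times I_2
\]
take a separate copy of it, on a vertex set $Z_\theta$, and let $Z$ be the disjoint union of the sets $Z_\theta$. Split every edge in $Z_\theta$ into two short blocks: a lower one with target $\{y_1,y_2\}$, and an upper one with target $\{x_1,x_2\}$. We call these the \textit{outer} blocks. Note that any two distinct blocks share at most one point.

We now define a family $\cG$ of \textit{low} sets and a family $\cH$ of \textit{high} sets. Each block $W$ contributes the sets in the table below, where a bar means that every set of the family is replaced by its complement in $\Omega$.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
block $W$&low sets&high sets\\\hline
lower, short, target $T$&$\cA^-(W,T)$&$\cA^+(W)$\\
upper, short, target $T$&$\overline{\cA^+(W)}$&$\overline{\cA^-(W,T)}$\\
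lower, long, label $\eps$&$\cB^-(W)$&$\cB^+(W,\eps,\cL_{\eps+1})$\\
upper, long, label $\eps$&$\overline{\cB^+(W,\eps,\cL_\eps)}$&$\overline{\cB^-(W)}$
\end{tabular}
\end{center}
Let $\cF_0=\cG\cup\cH$. A low set contains at most one point of $M$, and a high set misses at most one. Since $|M|\geq4$, no high set is contained in a low set, and in particular $\cG$ and $\cH$ are disjoint.

Complementing every set gives a construction of the same form, in which low and high, lower and upper, and rows and columns have been exchanged. We refer to this as \textit{duality}.

The \textit{support} of a low set is the set itself, and the support of a high set is its complement. We speak of low and high supports accordingly. A support contributed by a block $W$ consists of a subset of $W$, together with at most one point of $K$ if $W$ is outer, and together with a subset of $N$ if $W$ is inner. The intersection of a support with $N$ is one of
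\begin{equation}\label{traces}
\emptyset,\qquad\{\eps\},\qquad\{m\},\qquad\{\eps,m_L\},\qquad\{\eps\}\cup\widehat L,
\end{equation}
where $\eps\in E$ and $m\in M$. In the last two cases, $L\in\cL_\eps$ for a low support and $L\in\cL_{\eps+1}$ for a high support.

\begin{lemma}\label{supports}
The supports have the following properties.
\begin{enumerate}[label=(\alph*)]
\item No support meets both $Z$ and $N$. Two points of $K$, or two points of $Z$, that lie in a common support lie in a common block. A point of $K$ that shares a support with a point of $Z_\theta$ is an entry of $\theta$.
\item If a set $R$ of size $d-2$ is contained both in a low support and in a high support, then $R\subseteq N$.
\item Let $p,p'\in N$. Let $A$ and $A'$ be low supports with $p\in A\setminus A'$ and $p'\in A'\setminus A$, and suppose that some low support contains $A\cup A'$. Then $\{p,p'\}=\{\eps,m_L\}$ for some $\eps\in E$ and $L\in\cL_\eps$. The same holds for high supports, with $L\in\cL_{\eps+1}$.
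\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the description of the supports above.

For (b), consider first a support that meets $Z$ and contains a point $k\in K$. If the support is low then $k\in J_1\cup J_2$, and if it is high then $k\in I_1\cup I_2$. Thus $R$ cannot meet both $Z$ and $K$. Next, a support that meets $N$ and contains $k\in K$ is contributed by the block of $k$. For each inner block, either its low supports or its high supports all avoid $N$. Thus $R$ cannot meet both $K$ and $N$. By (a), it follows that $R$ lies in one of $Z$, $K$ and $N$.

Suppose that $R$ lies in $Z$ or in $K$. As $|R|\geq2$, both supports are contributed by the unique block $W$ that contains $R$. If $W$ is short, then $R=W$, whereas the supports of one of the two kinds are proper subsets of $W$. If $W$ is long, then the supports of one of the two kinds have size at most $1$. In both cases we have a contradiction.

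For (c), the sets $A\cap N$ and $A'\cap N$ are incomparable sets of the form \eqref{traces}, and both lie inside a third such set. This third set must be $\{\eps,m_L\}$ or $\{\eps\}\cup\widehat L$. The only incomparable sets of the form \eqref{traces} inside it are $\{\eps\}$ and $\{m_L\}$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{free}
The family $\cF_0$ contains no induced copy of $\cR_d$.
\end{proposition}
\begin{proof}
Suppose that $f:\cR_d\to\cF_0$ is an isomorphism onto its image. For each $i\in[d]$ choose a point $u_i\in f(\{i\})\setminus f([d]\setminus\{i\})$. For every $\sigma\in\cR_d$ we then have $u_i\in f(\sigma)$ if and only if $i\in\sigma$. In particular the points $u_i$ are distinct. We identify $i$ with $u_i$ and write $U=\{u_1,\dots,u_d\}$, so that
\[
f(\sigma)\cap U=\sigma\quad\text{whenever $\sigma\subseteq U$ has size $1$, $2$, $d-2$ or $d-1$.}
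\]
Hence the support of $f(\sigma)$ contains $\sigma$ if $f(\sigma)$ is low, and it contains $U\setminus\sigma$ if $f(\sigma)$ is high.

\begin{claim}\label{pairs}
For every two-point set $\pi\subseteq U$, either $f(\pi)$ is low or $f(U\setminus\pi)$ is high.
\end{claim}
\begin{proof}
Suppose not, and let $R=U\setminus\pi$. Then $f(R)$ is low and $f(\pi)$ is high, so $R$ lies in a low support and in a high support. By Lemma~\ref{supports}(b), $R\subseteq N$. Take distinct $p,p'\in R$.

The sets $f(\{p\})$ and $f(\{p'\})$ are contained in $f(R)$, so they are low. Lemma~\ref{supports}(c) gives $\{p,p'\}=\{\eps,m_L\}$ with $L\in\cL_\eps$. On the other hand, the sets $f(U\setminus\{p\})$ and $f(U\setminus\{p'\})$ contain $f(\pi)$, so they are high. Applying Lemma~\ref{supports}(c) to their supports gives $L\in\cL_{\eps+1}$, a contradiction.
\end{proof}

In particular, any two points of $U$ lie in a common support.

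\begin{claim}\label{shape}
There is an inner block $W$ with $U\subseteq W\cup N$. Moreover, $U\cap N$ is either a single point, or consists of one point of $E$ and one point of $M$.
\end{claim}
\begin{proof}
By Lemma~\ref{supports}(a), any two points of $U\cap K$ lie in a common inner block. Since the inner blocks are disjoint, $U\cap K$ lies in one inner block $W$.

Suppose that $U$ meets some $Z_\theta$. By Lemma~\ref{supports}(a), $U$ avoids $N$, and any two points of $U\cap Z$ lie in a common block. By Lemma~\ref{girth}(i) and (ii), the set $U\cap Z$ then lies in one edge, and hence in one half of that edge. So $|U\cap Z|\leq d-2$. Also, every point of $U\cap K$ is an entry of $\theta$. The four entries lie in different inner blocks, so $|U\cap K|\leq1$. This gives $|U|\leq d-1$, a contradiction. Therefore $U\subseteq W\cup N$, and $U$ meets $N$ because $|W|\leq d-1$.

Finally, let $\pi=\{p,p'\}\subseteq U\cap N$. If $f(\pi)$ is low, we apply Lemma~\ref{supports}(c) to $f(\{p\})$ and $f(\{p'\})$. Otherwise $f(U\setminus\pi)$ is high by Claim~\ref{pairs}, and we apply it to the supports of $f(U\setminus\{p\})$ and $f(U\setminus\{p'\})$. Either way, $\pi$ consists of one point of $E$ and one point of $M$. As this holds for every pair in $U\cap N$, we have $|U\cap N|\leq2$.
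\end{proof}

Suppose that $W$ is short. Then $U=W\cup\{\eps',m\}$ for some $\eps'\in E$ and $m\in M$. A point of $N$ that shares a support with a point of $W$ belongs to the target of $W$. So this target contains both $\eps'$ and $m$, which is impossible, as it is either $E$ or $M$.

Hence $W=\{w_1,\dots,w_{d-1}\}$ is long, with label $\eps$ say. By duality we may assume that $W$ is lower. No low set contains a point of $W$ together with another point of $W\cup N$. Also, every high set that misses a point of $W$ belongs to $\cB^+(W,\eps,\cL_{\eps+1})$. Therefore
\begin{equation}\label{form}
f(\sigma)\in\cB^+(W,\eps,\cL_{\eps+1})\quad\text{whenever $|\sigma|\geq2$ and $\emptyset\neq\sigma\cap W\neq U\cap W$.}
\end{equation}
By Claim~\ref{shape}, two cases remain.

\begin{case}
$U\cap N=\{\eps',m\}$ with $\eps'\in E$ and $m\in M$.
\end{case}
Here $|U\cap W|=d-2\geq2$, so we may choose $w\in U\cap W$ with $w\neq w_1$. By \eqref{form}, both $f(\{w,\eps'\})$ and $f(\{w,m\})$ have the form $B(S,D)$. The first set misses $m$, so it is of type (B1) or (B2), and thus it also misses $\eps$. Since it contains $\eps'$, we have $\eps'\neq\eps$. The second set misses $\eps'$, so it must be of type (B3). But then its only point in $W$ is $w_1$, although it contains $w$. This is a contradiction.

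\begin{case}
$U\cap N=\{p\}$.
\end{case}
Here $U=W\cup\{p\}$. By \eqref{form} we can write
\[
f(U\setminus\{w_1\})=B(W\setminus\{w_1\},D_1),\qquad f(\{w_2,w_3\})=B(\{w_2,w_3\},D_2).
\]
Both sets are of type (B1) or (B2). The second is contained in the first, so $D_1\subseteq D_2$, and moreover $p\in D_2\setminus D_1$. It follows that $D_1=\{\eps,m_L\}$ and $D_2=\{\eps\}\cup\widehat L$ for some $L\in\cL_{\eps+1}$, and that $p\in L$.

Let $A=f(\{p\})$. This set is disjoint from $W$, while every high set meets $W$, so $A$ is low. As it contains the point $p\in V$, it follows from \eqref{traces} that $A\cap N=\{\eps'\}\cup\widehat{L'}$ for some $\eps'\in E$ and some $L'\in\cL_{\eps'}$ through $p$. Since $A\subseteq f(U\setminus\{w_1\})$, the set $A$ avoids $D_1$, so $\eps'\neq\eps$ and $L'\neq L$. The distinct lines $L$ and $L'$ meet, and so $L'\in\cL_\eps$. Thus $\eps'$ has the same parity as $\eps$, which gives $\eps'=\eps+2$.

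Finally, by \eqref{form} we have $A\subseteq f(\{p,w_1\})=B(\{w_1\},D_3)$, where this last set is of type (B1) or (B3). In the first case $D_3$ contains a line of $\cL_{\eps+1}$, and every such line meets $L'\subseteq A$. In the second case $D_3=\{\eps+2\}\subseteq A$. In both cases $A$ meets $D_3$, a contradiction. This completes the proof of the proposition.
\end{proof}

\section{Proof of the main theorem}
It remains to see that $\cF_0$ blocks almost every set. The outer blocks force an unblocked set to avoid or to contain one of the four parts of $K$. The inner blocks in that part then leave very few possibilities.

\begin{lemma}\label{count}
At most $20\cdot2^{|K|+|Z|}(|M|+1)$ subsets of $\Omega$ are not blocked by $\cF_0$.
\end{lemma}
\begin{proof}
Let $X$ be a set that is not blocked. We first show that $X$ is disjoint from $J_1$ or $J_2$, or contains $I_1$ or $I_2$. If not, there is some $\theta=(y_1,y_2,x_1,x_2)$ with $y_1,y_2\in X$ and $x_1,x_2\notin X$. By Lemma~\ref{girth}(iii), some edge in $Z_\theta$ is disjoint from $X$ or contained in $X$. In the first case its lower half, which has target $\{y_1,y_2\}$, blocks $X$ by Lemma~\ref{short}. In the second case its upper half blocks $X$, by the same lemma applied to $\Omega\setminus X$. Both are contradictions.

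Suppose now that $X\cap J_j=\emptyset$ for some $j\in\{1,2\}$. Applying Lemma~\ref{short} to the two short blocks of $J_j$ gives
\[
|X\cap E|\leq1\qquad\text{and}\qquad|X\cap M|\leq1.
\]
We show that $X\cap V$ is either empty, or is a whole line whose marker belongs to $X$.

Assume that $X\cap V\neq\emptyset$, and choose $\eps$ with $\eps,\eps+2\notin X$. By Lemma~\ref{long}, applied to the long block of $J_j$ with label $\eps$, every line of $\cL_{\eps+1}$ that meets $X$ has its marker in $X$. Hence $X\cap V\subseteq L$ for a single line $L\in\cL_{\eps+1}$, and $X\cap M=\{m_L\}$.

Next choose $\eps'\in\{\eps+1,\eps+3\}$ with $\eps'\notin X$. The long block of $J_j$ with label $\eps'$ uses the direction $\cL_{\eps'+1}=\cL_\eps$. No line of $\cL_\eps$ has its marker in $X$, and at least one of them meets $X$. So condition (i) of Lemma~\ref{long} holds for this block. If $X\cap V\neq L$, then the line of $\cL_\eps$ through a point of $L\setminus X$ is disjoint from $X$. Then condition (ii) holds as well, and $X$ is blocked. Therefore $X\cap V=L$.

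Thus there are at most $2^{|K|+|Z|}$ choices for $X\cap(K\cup Z)$, five for $X\cap E$, and $|M|+1$ for $X\cap M$, after which there are at most two for $X\cap V$. By duality, the same bound holds for the unblocked sets that contain $I_1$ or $I_2$.
\end{proof}

Theorem~\ref{main} is the case $\cP=Q_d$ of the following statement.

\begin{theorem}\label{general}
For every $d\geq4$ there is a constant $C_d$ with the following property. If $\cP$ is a family with $\cR_d\subseteq\cP\subseteq Q_d$, ordered by inclusion, then for all $n\geq12$ we have
\[
2\sqrt n\leq\sat(n,\cP)\leq C_d\sqrt n.
\]
\end{theorem}
\begin{proof}
For the lower bound we check the unique cover twin property. Let $S\in\cP$ have exactly one cover $T$. Then $S\neq\emptyset$, because the empty set would be covered by all $d$ singletons. Take $i\in T\setminus S$. Among the members of $\cP$ that contain $i$ and are strictly contained in $T$, of which $\{i\}$ is one, choose a maximal one. It is covered by $T$ and is different from $S$. Lemmas~\ref{uctp} and~\ref{root} now give $\sat(n,\cP)\geq\min\{2\sqrt n,n/2+1\}$, which equals $2\sqrt n$ for $n\geq12$.

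For the upper bound, let $c=|K|+|Z|+4$, which depends only on $d$. By taking $C_d$ large we may assume that $n\geq c+8$. Let $q\geq2$ be the largest integer with $q^2+2q\leq n-c$, and take $|M|=n-c-q^2$. Then $2q\leq|M|\leq4q+2$ and $|\Omega|=n$, so we may identify $\Omega$ with $[n]$.

By Proposition~\ref{free}, $\cF_0$ contains no induced copy of $\cP$, so it extends to a $\cP$-saturated family $\cF$. This family contains no induced copy of $Q_d$, since such a copy would contain one of $\cP$. Hence no member of $\cF$ is blocked by $\cF_0$. By Lemma~\ref{count},
\[
|\cF|\leq20\cdot2^{|K|+|Z|}(4q+3)=O(\sqrt n).\qedhere
\]
\end{proof}

\section{Concluding remarks}
The chain $Q_1$ has bounded saturation number, and the diamond $Q_2$ has linear saturation number. After Theorem~\ref{main}, the only hypercube whose order of growth is unknown is $Q_3$. Our construction cannot work for it. Indeed, $\cF_0$ contains $\emptyset$, $\Omega$, the singletons of $M$ and their complements, and these sets already contain an induced $Q_3$.

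There is, however, a linear upper bound. We believe it to be known (compare \cite{KLMPP}) and claim no novelty for it, but we include the short argument. For $n\geq4$, take $\emptyset$, $[n]$, all singletons, and the pairs $\{1,i\}$ and $\{2,i\}$ for $i\geq3$. An induced $Q_3$ in this family would require three pairs forming a triangle, and there are none. Now let $X$ be any other set. If $1,2\in X$, choose $i\notin X$. Otherwise $X$ misses some $h\in\{1,2\}$ and contains two points $i,j\geq3$. In the first case $X,\{1,i\},\{2,i\}$, and in the second case $X,\{h,i\},\{h,j\}$, are the coatoms of an induced $Q_3$. Hence, for $n\geq12$,
\[
2\sqrt n\leq\sat(n,Q_3)\leq3n-2.
\]
In particular, every hypercube has saturation number $O(n)$. We do not know which of these two bounds for $Q_3$ is closer to the truth.

Finally, the constant $C_d$ that we obtain is very large, since it is exponential in the size of the hypergraph of Lemma~\ref{girth}. It would be interesting to know how $\limsup_{n\to\infty}\sat(n,Q_d)/\sqrt n$ really depends on $d$.

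\end{document}
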